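\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\oP}{\overline{\mathbf P}}
\newcommand{\oE}{\overline{\mathbf E}}
\newcommand{\sE}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\gL}{\Lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\textsc{f}}
\newcommand{\fb}{\textsc{f}_{\mathrm{Ber}}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\mathrm{Var}}
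\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title[Disordered free field pinning near criticality]{The disordered free field pinning model near criticality: second order asymptotics and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice free field on $\Z^d$, $d\ge3$, pinned by an IID random potential, at distance $h$ from its localization transition. For disorder with exponential moments of all orders, Giacomin and Lacoin showed that the free energy $\tf$ equals $\chi h^2+O(h^{2+\gep})$ for a small $\gep>0$. They also showed that $\tf$ is at most the explicit free energy $\fb$ of an optimal Bernoulli contact set. We find the exact size of the gap: if the Boltzmann weights have finite variance, then
\[
\fb-\tf\sim c\,h^{4/(1+\varrho)}|\log h|^{-2\varrho/(1+\varrho)},
\]
where $\varrho$ is the return probability of simple random walk and $c$ is explicit. We also prove that $\tf\sim\fb$ as soon as the weights have finite mean, which produces every critical exponent in $[2,\infty)$. Finally, we prove for all small $h$ the conjectured symmetry breaking: the fraction of sites where the field is positive converges in law to a variable with two symmetric values, which approach $0$ and $1$ as $h\searrow0$.
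\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relevant disorder and the free field}
Disorder is called relevant when it changes the critical behavior of a system. There are few models in which the new behavior can be computed. One of them is the lattice free field in dimension $d\ge3$ interacting with a random substrate. Its transition is of first order without disorder and of second order with disorder \cite{GL1}, and the leading constant is known \cite{GL2}.

The picture behind these results is that the field moves far from the substrate and touches it only through rare, nearly independent spikes. It leaves three questions. How much is lost because the spikes are not exactly independent? Which moments of the disorder matter? Does the field choose one side of the substrate? We answer them near the critical point.

\subsection{The ingredients: free field and disorder}
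Let $d\ge3$. For finite $\gL\subset\Z^d$, the lattice free field (LFF) $\bP_\gL$ is the law on fields vanishing outside $\gL$ with density proportional to $e^{-\cE(\phi)/2}$. Here $\cE(\phi)=\sum(\phi_x-\phi_y)^2$, summed over the edges of $\Z^d$, and $\cE_U$ will denote the sum over the edges meeting $U$. The covariance $G_\gL$ increases to the Green function $G$ as $\gL\uparrow\Z^d$. We write $\gL_N=\{1,\dots,N\}^d$, $\bP_N=\bP_{\gL_N}$, and
\[
\sigma^2:=G(0,0),\qquad \varrho=\varrho_d:=\frac{G(0,e_1)}{G(0,0)},\qquad \alpha:=\frac2{1+\varrho}.
\]
The number $\varrho_d$ is the return probability of simple random walk. It decreases with $d$, with $\varrho_3=0.3405\ldots$ and $\varrho_4=0.1932\ldots$ \cite[Section~5.9]{Fi}. Since $\varrho_3>1/3$,
\begin{equation}\label{eq:margin}
2\alpha<d_*:=\min(d,4).
\end{equation}

The disorder $(\omega_x)_{x\in\Z^d}$ is IID with law $\bbP$. We fix $\beta>0$ and assume throughout only that
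\begin{equation}\label{eq:ass}
\omega\text{ is integrable, centered and non constant, and }\ \lambda(\beta):=\log\bbE e^{\beta\omega}<\infty .
\end{equation}
We set $\zeta:=e^{\beta\omega-\lambda(\beta)}-1$ and $v:=\bbE\zeta^2=e^{\lambda(2\beta)-2\lambda(\beta)}-1\in(0,\infty]$.

\subsection{The pinning model and what is known}
Let $\delta_x:=\ind_{[-1,1]}(\phi_x)$ and $h_x:=\beta\omega_x-\lambda(\beta)+h$. The model and its free energy are
\[
\frac{\mathrm d\bP_{N,\omega,\beta,h}}{\mathrm d\bP_N}=\frac{e^{\sum_{x\in\gL_N}h_x\delta_x}}{Z_{N,\omega,\beta,h}},\qquad
\tf(\beta,h):=\lim_{N\to\infty}N^{-d}\,\bbE\log Z_{N,\omega,\beta,h}.
\]
The existence of the limit goes back to \cite{CM}. Under \eqref{eq:ass} it follows from superadditivity: by Jensen's inequality and the symmetry $\phi\mapsto-\phi$, the unnormalized partition function of a disjoint union is at least the product of those of the parts. Set
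\[
\xi:=e^h(1+\zeta)-1,\qquad \fb(\beta,h):=\max_{z\in[0,1]}\bbE\log(1+z\xi).
\]
Giacomin and Lacoin \cite{GL2} proved that $\tf\le\fb$. Assuming $\lambda(s)<\infty$ for every $s\in\R$, they obtained, for some small $\gep_d>0$ and $h\in(0,1)$,
\begin{equation}\label{eq:GL}
-Ch^{2+\gep_d}\le\tf(\beta,h)-\frac{h^2}{2v}\le Ch^3 .
\end{equation}
Under the same assumption they showed that, as $h\searrow0$, $|\phi_x|$ is close to $\sigma\sqrt{2\log(1/h)}$ at most sites. They raised the question of weakening the moment assumption, and they conjectured that the sign symmetry is broken for small $h$. To our knowledge these are the best results available for this model.

\subsection{The main results}
The first theorem identifies the first term of the free energy that depends on the free field.

\begin{theorem}\label{th:second}
If $v<\infty$, then as $h\searrow0$
\begin{equation}\label{eq:second}
\fb(\beta,h)-\tf(\beta,h)\sim\frac{d\,v^2}2\,\frac{(1+\varrho)^3}{1-\varrho}\,
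\Big(\frac hv\Big)^{\frac4{1+\varrho}}\Big(4\pi\log\frac1h\Big)^{-\frac{2\varrho}{1+\varrho}} .
\end{equation}
\end{theorem}

When $\lambda(4\beta)<\infty$, a Taylor expansion gives
\[
\fb(\beta,h)=\frac{h^2}{2v}+\Big(\frac{\bbE\zeta^3}{3v^3}-\frac1{2v}\Big)h^3+O(h^4).
\]
So Theorem~\ref{th:second} replaces \eqref{eq:GL} by an equivalent. For $d=3$ the exponent in \eqref{eq:second} is $2.9838\ldots$. The correction to $h^2/(2v)$ is then negative, and it is \emph{not} $O(h^3)$. For $d\ge4$ the exponent lies in $(3,4)$, and \eqref{eq:second} is the term that follows the cubic one.

At first order no assumption beyond \eqref{eq:ass} is needed.

\begin{theorem}\label{th:first}
As $h\searrow0$ we have $\tf(\beta,h)\sim\fb(\beta,h)$. In particular $\tf(\beta,h)/h^2\to1/(2v)$, whether or not $v$ is finite. If $\bbP(\zeta>t)\sim ct^{-\gamma}$ with $\gamma\in(1,2)$, then $\tf(\beta,h)\sim c'h^{\gamma/(\gamma-1)}$ for some $c'>0$.
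\end{theorem}

The last theorem concerns the trajectories. Let $m_N^+:=N^{-d}\,|\{x\in\gL_N:\phi_x>0\}|$.

\begin{theorem}\label{th:sign}
There exist $h_0>0$ and a non increasing function $\theta:(-\infty,h_0]\to(0,1]$, with $\theta(h)=1$ exactly when $h\le0$ and $\lim_{h\searrow0}\theta(h)=1$, such that the following holds for $h\le h_0$.
\begin{enumerate}
\item The law of $m_N^+$ under $\bP_{N,\omega,\beta,h}$ converges weakly, in $\bbP$-probability, to the uniform law on the two points $(1\pm\theta(h))/2$.
\item If the boundary value $0$ is replaced by any positive constant, then the mean of $m_N^+$ over field and disorder has lower limit at least $(1+\theta(h))/2$.
\end{enumerate}
\end{theorem}

Part (1) is the symmetry breaking conjecture of \cite{GL2} for $h\le h_0$. Under the moment assumption of that paper, it allows one to remove the absolute value from their height estimate: the field is close to $\pm\sigma\sqrt{2\log(1/h)}$ at most sites, with a single sign.

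\subsection{Discussion, related work and plan of the paper}

\subsubsection{The free energy}
At contact density $p\approx h/v$, two neighbors are both in contact with probability $q\approx p^\alpha\gg p^2$. Such pairs add fluctuations to the partition function, at a cost of $v^2q^2/2$ per edge. This is \eqref{eq:second}. The upper bound on $\tf$ shows that no boundary condition on a mesoscopic cube avoids this cost. For the lower bound we must show that the long wavelengths cost at most $p^{d_*-o(1)}$, which suffices by \eqref{eq:margin}. Freezing them, as in \cite{GL2}, loses too much, so we let them respond to the disorder scale by scale.

From \cite{GL2} we take the normalization by the Bernoulli partition function, the splitting of the field into a finite range part and a small part, and the cap on the number of contacts in a cube. The scale by scale use of the Bou\'e--Dupuis formula \cite{BD,Le} follows Barashkov and Gubinelli \cite{BG}. Moment assumptions are removed by comparison with a two-valued law, an idea that goes back to Bennett \cite{Be}. Related results concern $d=2$ \cite{La1}, Solid-On-Solid interfaces \cite{La2,Ch}, and renewal pinning with heavy tailed weights \cite{LS}.

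\subsubsection{The sign}
Given $|\phi|$, the signs form an Ising ferromagnet, so the model has a monotone random cluster representation \cite{Lu,LO}. The supercritical phase of such representations is analysed in \cite{GPPS,GKPPS}. Here the task is to show that disorder makes the model supercritical. The difficulty is that a wall between opposite signs costs no more than the zero boundary condition does. We therefore condition on a well chosen shell, in the spirit of Bodineau \cite{Bo}, and conclude by a coarse graining in the spirit of Pisztora \cite{Pi}.

\subsubsection{What remains open}
We do not treat the sign for $h>h_0$. In Theorem~\ref{th:sign}(2) we obtain one inequality, whereas convergence is conjectured in \cite{GL2}. We do not identify the order of $\fb-\tf$ when $v=\infty$.

\subsubsection{Plan and conventions}
Section~\ref{sec:def} introduces the quantity to be estimated. Theorem~\ref{th:second} is proved in Sections~\ref{sec:UB} and~\ref{sec:LB}, Theorem~\ref{th:first} in Section~\ref{sec:first}, and Theorem~\ref{th:sign} in Sections~\ref{sec:box} and~\ref{sec:cg}. Four technical lemmas are in the appendix. The constants $c,C>0$ do not depend on $N$ or on small $h$, and $\cN$ is a standard Gaussian variable. In Sections~\ref{sec:def}--\ref{sec:first}, $o(1)$ refers to $h\searrow0$ and is uniform in $N$, while $o(N^d)$ refers to $N\to\infty$ at fixed $h$.

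\section{The Bernoulli bound and its deficit}\label{sec:def}

Let $h>0$ be small. The function $\psi(z):=\bbE\log(1+z\xi)$ is finite and strictly concave on $[0,1]$, and $\psi'(0)=e^h-1$. As $h\searrow0$ it converges uniformly to a function that is negative on $(0,1]$. So its maximizer $p=p_h>0$ tends to $0$, and $\psi'(p)=0$. Moreover
\[
-\psi''(z)=\bbE\big[\xi^2(1+z\xi)^{-2}\big]\longrightarrow v\qquad\text{as }(h,z)\to(0,0),
\]
by dominated convergence if $v<\infty$ and by Fatou's lemma otherwise. Since $\fb=-\int_0^pz\psi''(z)\dd z$ and $e^h-1=-\int_0^p\psi''(z)\dd z$, we get
\begin{equation}\label{eq:pB}
p/h\to1/v,\qquad 2\fb/p^2\to v,\qquad \fb\le p(e^h-1),\qquad \fb/h^2\to1/(2v).
\end{equation}
Let $j(z):=z-\log(1+z)$, so that $\psi(z)=z(e^h-1)-\bbE j(z\xi)$. If $\bbP(\zeta>t)\sim ct^{-\gamma}$ with $\gamma\in(1,2)$, then $\bbE j(z\xi)\sim cz^\gamma\int_0^\infty j'(t)t^{-\gamma}\dd t$, whence $\fb\sim c'h^{\gamma/(\gamma-1)}$. So only the first claim of Theorem~\ref{th:first} needs a proof.

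The variables $\eta_x:=\xi_x/(1+p\xi_x)$ are centered, because $\psi'(p)=0$. They take values in $(-1/(1-p),1/p)$. For a finite set $S$ and a law $\nu$ on fields, let
\[
F_S:=\prod_{x\in S}\frac{1+\xi_x\delta_x}{1+p\xi_x}=\prod_{x\in S}\big(1+\eta_x(\delta_x-p)\big),\qquad D(\nu,S):=-\bbE\log\nu(F_S).
\]
With $D_N:=N^{-d}D(\bP_N,\gL_N)$ we have
\[
\fb-\tf=\lim_{N\to\infty}D_N .
\]
Let $\Psi(z):=-\bbE\log(1+\eta(z-p))=\fb-\psi(z)\ge0$. For $x\notin S$, averaging over $\eta_x$ gives
\begin{equation}\label{eq:cavity}
D(\nu,S\cup\{x\})-D(\nu,S)=\bbE\,\Psi\Big(\frac{\nu(\delta_xF_S)}{\nu(F_S)}\Big).
\end{equation}
So $D(\nu,S)$ is non negative and increasing in $S$. In particular $\tf\le\fb$. We will use the notation
\begin{equation}\label{eq:q}
L:=\log\frac1p,\qquad T:=\lceil L^8\rceil,\qquad q:=\frac{(1+\varrho)^{3/2}}{(1-\varrho)^{1/2}}\,(4\pi L)^{-\frac{\varrho}{1+\varrho}}\,p^\alpha .
\end{equation}
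By \eqref{eq:pB}, Theorem~\ref{th:second} says that $\lim_ND_N\sim\frac d2v^2q^2$.

\section{Proof of Theorem \ref{th:second}: upper bound on the free energy}\label{sec:UB}

\begin{proposition}\label{pr:UB}
If $v<\infty$, then $\lim_ND_N\ge(1-o(1))\frac d2v^2q^2$.
\end{proposition}

For a cube $\Delta$, let $H^\Delta$ be the function that is harmonic in $\Delta$ and equal to $\phi$ outside. In this section all cubes have side $T^2$. An edge of $\Delta$ is \emph{deep} if its distance to $\Delta^c$ is at least $T$. There are $(d-o(1))|\Delta|$ deep edges. We call $\Delta$ \emph{steep} if $|H^\Delta_x-H^\Delta_y|>1/L$ for some deep edge $\{x,y\}$.

\begin{lemma}\label{le:cube}
Suppose that under $\nu$, given the field outside $\Delta$, the field $\phi-H^\Delta$ has law $\bP_\Delta$. Suppose also that $\nu(\Delta\text{ is steep})\le p^{3/2}$. Then, uniformly in $\nu$,
\[
D(\nu,\Delta)\ge(1-o(1))\tfrac d2v^2q^2|\Delta| .
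\]
\end{lemma}

\begin{proof}
We may assume that $D(\nu,\Delta)\le dv^2q^2|\Delta|=o(p^2)$. By \eqref{eq:cavity}, $\Psi(\nu(\delta_x))=o(p^2)$ for all $x\in\Delta$. The function $\Psi$ is convex, vanishes at its minimum $p$, and satisfies $\Psi''\ge v/2$ on $[0,2p]$. Hence $\nu(\delta_x)=(1+o(1))p$.

Let $e=\{x,y\}$ be deep. Given the field outside $\Delta$, the covariance of $(\phi_x,\phi_y)$ is within $O(T^{2-d})$ of its infinite volume value. Write $tp$ for the conditional probability that $\delta_x=1$. Then $\nu(t;\Delta\text{ not steep})\ge1-o(1)$. Integrating the second bound of Lemma~\ref{le:pair} over the event that $\Delta$ is not steep gives $\nu(\delta_x\delta_y)\ge(1-o(1))q$. As $p^2=o(q)$,
\[
c_e:=\nu\big((\delta_x-p)(\delta_y-p)\big)\ge(1-o(1))q .
\]

Fix a bounded centered function $\bar\zeta$ of $\omega$ with unit variance, and let $w:=\bbE[\zeta\bar\zeta]$. We can make $w^2$ as close to $v$ as we wish. Let $E$ be the set of deep edges and $Y:=w^2q\sum_{\{x,y\}\in E}\bar\zeta_x\bar\zeta_y$. Then $\bbE Y=0$ and $\|Y\|_\infty=o(1)$. The variable $W:=\nu(F_\Delta)$ has mean one, and $\log W\le W(1-Y)-1-\log(1-Y)$. Therefore
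\[
D(\nu,\Delta)\ge\bbE[WY]-(\tfrac12+o(1))\,\bbE Y^2 .
\]
We have $\bbE Y^2=w^4q^2|E|$. Expanding the product $F_\Delta$ gives
\[
\bbE[WY]=w^2q\,\bbE[\eta\bar\zeta]^2\sum_{e\in E}c_e\ge(1-o(1))w^4q^2|E| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:UB}]
Take $N$ large. We may assume that $D_N\le p^2$. Cover all but $o(N^d)$ sites of $\gL_N$ by $n$ disjoint cubes, and let $n_{\rm st}$ be the number of steep ones. By Lemma~\ref{le:steep} and a union bound over the edges, $k$ given cubes are all steep with $\bP_N$-probability at most $p^{5k}$. Hence $\bE_Ne^{n_{\rm st}}\le(1+2p^5)^n$. For $S\subset\gL_N$, let $\mu_S$ be the probability measure proportional to $F_S\,\bP_N$. Using Jensen's inequality twice,
\begin{equation}\label{eq:fewsteep}
\bbE\mu_S(n_{\rm st})\le\bbE\log\mu_S(e^{n_{\rm st}})\le\log\bE_Ne^{n_{\rm st}}+D(\bP_N,S)\le2p^2N^d .
\end{equation}

List the cubes in a uniformly random order $\Delta_1,\dots,\Delta_n$, and let $\nu_i:=\mu_{\Delta_1\cup\dots\cup\Delta_{i-1}}$. Including the order in the expectation, we have $N^dD_N\ge\sum_i\bbE D(\nu_i,\Delta_i)$. Given its predecessors, $\Delta_i$ is uniform among the $n-i+1$ remaining cubes. So for $i\le n(1-1/T)$, \eqref{eq:fewsteep} gives $\bbE\,\nu_i(\Delta_i\text{ is steep})\le CT^{2d+1}p^2$. By Markov's inequality, Lemma~\ref{le:cube} applies to $(\nu_i,\Delta_i)$ with probability $1-o(1)$. All the terms $D(\nu_i,\Delta_i)$ are non negative, and the result follows.
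\end{proof}

\section{Proof of Theorem \ref{th:second}: lower bound on the free energy}\label{sec:LB}

\begin{proposition}\label{pr:LB}
If $v<\infty$, then $\lim_ND_N\le(1+o(1))\frac d2v^2q^2$.
\end{proposition}

The proof has four steps. The first two do not use $v<\infty$ and will serve again in Section~\ref{sec:first}.

\subsection{Step 1: reduction to a two-valued disorder}
Fix $\gep>0$ and let $b:=(2+\gep)\fb/p^2$. By \eqref{eq:pB}, $b\to(1+\gep/2)v$ and $bp\to0$. Let $\eta^*$ be the centered variable with values $-1/(1-p)$ and $b$. Its variance is $b/(1-p)$, and a site carrying the negative value forbids contact. Define $\Psi^*$ and $D^*_N$ using $\eta^*$ in place of $\eta$, with the same $p$.

\begin{lemma}\label{le:two}
For small $h$ we have $\Psi\le\Psi^*$ on $[0,1)$, and $D_N\le D_N^*$.
\end{lemma}

\begin{proof}
The second claim follows from the first: exchange the variables one site at a time and use \eqref{eq:cavity}. For the first, note that $\Psi(p+t)=\bbE j(t\eta)$ and $\fb=\bbE j(-p\eta)$. The ratio $j(z)/z^2=\int_0^1s(1+sz)^{-1}\dd s$ is decreasing and equals $1/2$ at $z=0$. As $\eta\ge-2$, it follows that $\bbE\eta^2\le(2+o(1))\fb/p^2\le b$. For the same reason, for $t\in[-p,0]$,
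\[
\Psi(p+t)\le(1+o(1))\,\fb\,t^2/p^2,\qquad\text{while}\qquad\Psi^*(p+t)=(\tfrac12+o(1))\,bt^2 .
\]
This settles the case $t\le0$.

For $0<t<1-p$, let $g(y):=\log(1+ty)$. Let $\hat g$ be the quadratic polynomial that agrees with $g$ at $-1/(1-p)$ and is tangent to $g$ at $b$. Since $g'''>0$, we have $g\ge\hat g$ on $[-1/(1-p),\infty)$. Since $g$ is concave, so is $\hat g$. Comparing variances, $\bbE g(\eta)\ge\bbE\hat g(\eta)\ge\bbE\hat g(\eta^*)=\bbE g(\eta^*)$.
\end{proof}

From here to the end of Section~\ref{sec:first} we take $\eta=\eta^*$ and drop the stars. We write $F=F_{\gL_N}$, viewed as a function of the field. Note that $0\le F\le e^{LN^d}$.

\subsection{Step 2: decomposition of the field}
Let $\Pi$ be the transition matrix of the simple random walk with holding probability $1/2$, killed outside $\gL_N$. It is positive semidefinite, $\Pi^n(x,y)\le Cn^{-d/2}$, and $G_{\gL_N}=\frac1{4d}\sum_{n\ge0}\Pi^n$. Set $T':=\lceil p^{-2}\rceil$, $t_*:=T'-T$, and
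\[
\Gamma:=\frac1{4d}\sum_{n<T}\Pi^n,\qquad K_t:=\frac1{4d}\,\Pi^{T'-1-\lfloor t\rfloor}\quad(0\le t<t_*).
\]
We take three independent objects:
\begin{itemize}
\item a centered Gaussian field $\varphi$ with covariance $\Gamma$, whose law we denote by $\bP$;
\item a centered Gaussian field $X_0$ with covariance $\frac1{4d}\sum_{n\ge T'}\Pi^n$;
\item a standard Brownian motion $\mathsf B$ in $\R^{\gL_N}$.
\end{itemize}
Let $X_t:=X_0+\int_0^tK_s^{1/2}\dd\mathsf B_s$. Then $X_{t_*}+\varphi$ has law $\bP_N$, and $\Var X_t(x)\le CL^{-4}$. The eigenvalues of $\Gamma$ are at least $1/(4d)$, and $\Gamma(x,y)=0$ when $|x-y|_\infty\ge T$. Call \emph{bulk} the set of sites at distance more than $T$ from $\gL_N^c$. There $\Gamma=G+O(L^{-4})$.

Define $u>0$ by $P(|u+\sigma\cN|\le1)=p$, so that $u\sim\sigma\sqrt{2L}$. For $a\in\R^{\gL_N}$ let
\[
f(a):=\log\bE F(u+a+\varphi).
\]
Fix a smooth function $\vartheta$ on $\R$ with $\vartheta(z)=z$ for $|z|\le1/(2L)$, and with $|\vartheta|\le1/L$, $|\vartheta'|\le1$ and $|\vartheta''|\le CL$. It acts on fields coordinatewise. We write $\sE$ for the average over $X$ and $\eta$.

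\begin{lemma}\label{le:var}
Let $(m_t)$ be a bounded $\R^{\gL_N}$-valued process, adapted to $X$ for each $\eta$. Let $\Phi_t:=X_t+\int_0^tK_sm_s\dd s$ and $\Phi:=\Phi_{t_*}$. If $\sE[(\Phi(x)-\vartheta(\Phi(x)))^2]\le p^{12}$ for all $x$, then
\[
-N^dD_N\ge\sE f(\vartheta(\Phi))-\frac12\,\sE\int_0^{t_*}\langle m_t,K_tm_t\rangle\dd t-p^5N^d-o(N^d).
\]
\end{lemma}

\begin{proof}
A centered Gaussian field with non negative covariances is everywhere non negative with probability at least $2^{-N^d}$. So $\log\bE_NF(u+\phi)\ge-CN^d$, and $f(a)\ge-CN^d$ when $\|a\|_\infty\le1$. The shift by $u$ has energy $O(u^2N^{d-1})$. Thus Lemma~\ref{le:shift} with $s=N^{-1/2}$ gives
\[
\log\bE_NF(\phi)\ge\log\bE_NF(u+\phi)-o(N^d).
\]
The last expectation is the mean of $e^{f(X_{t_*})}$ over $X$. The Bou\'e--Dupuis inequality (see \cite{BD} and \cite[Proposition~1]{Le}) states that
\[
\log Ee^{g(\mathsf B)}\ge E\Big[g\Big(\mathsf B+\int_0^\cdot y_s\dd s\Big)-\frac12\int|y_s|^2\dd s\Big]
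\]
for $g$ bounded above and $y$ bounded and adapted. Apply it given $(X_0,\eta)$ with $y_t=K_t^{1/2}m_t$, and use Jensen's inequality for $X_0$. This gives the claim with $f(\Phi)$ in place of $f(\vartheta(\Phi))-p^5N^d$. Finally, Lemma~\ref{le:shift} for $\varphi$, with $s=p^6$, gives $\sE f(\Phi)\ge\sE f(\vartheta(\Phi))-p^5N^d$.
\end{proof}

We record some estimates that are uniform over $\|a\|_\infty\le1/L$. From now on $\delta_x$ refers to the field $u+a+\varphi$. We write $p_x:=\bE\delta_x$ and $\delta_A:=\prod_{x\in A}\delta_x$, and we use the same notation for other products. Since $u/L\to0$,
\begin{equation}\label{eq:px}
p_x\le2p\ \text{ everywhere},\qquad p_x=(1+o(1))p\ \text{ in the bulk}.
\end{equation}
If $\delta_A=1$, then $\sum_{x\in A}\varphi_x\le-|A|(u-2)$. Since $\Gamma\le G$ entrywise, for sets of bounded size
\begin{equation}\label{eq:multi}
\bE\delta_A\le p^{\alpha(A)-o(1)},\qquad\alpha(A):=\frac{\sigma^2|A|^2}{\sum_{x,y\in A}G(x,y)}\ge\frac{|A|}{1+(|A|-1)\varrho}.
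\end{equation}
Here $\alpha(A)=\alpha$ if $A$ is an edge, and $\alpha(A)\to\infty$ as $|A|\to\infty$. Also $\alpha(A)\ge\alpha+c$ for every set with $|A|\ge2$ that is not an edge. For pairs this holds because $\sup_{|x|_1\ge2}G(0,x)<\varrho\sigma^2$: a walk must visit a neighbor of the origin before it reaches the origin, and it may never do so. Lastly, differentiating the Gaussian density shows that the derivatives of $\bE\delta_A$ in $a$ of order $k$ are $O(u^k\,\bE\delta_A)$.

\subsection{Step 3: the drift and the one-site terms}
In Steps 3 and 4 we assume $v<\infty$, so that $\eta$ is bounded uniformly in $h$. With $\Sigma_t(x):=\Gamma(x,x)+\int_t^{t_*}K_s(x,x)\dd s\in[1/(4d),\sigma^2]$, let
\[
P_{t,x}(z):=P\big(|u+z+\Sigma_t(x)^{1/2}\cN|\le1\big),\qquad V_{t,x}(z):=\log\big(1+\eta_x(P_{t,x}(z)-p)\big).
\]
Since $P_{t,x}\le1-c$, the function $V_{t,x}$ and its derivatives are bounded. For $|z|\le1/L$, the function $P_{t,x}$ and its first three derivatives are at most $p^{1-o(1)}$ in absolute value. We choose
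\[
m_t(x):=\eta_x\,P'_{t,x}\big(\vartheta(X_t(x))\big).
\]
With $\bar K:=\int_0^{t_*}K_t\dd t$, this gives
\begin{equation}\label{eq:Phi}
\Phi_t(x)=X_t(x)+\sum_y\gamma_t(x,y)\eta_y,\qquad|\gamma_t(x,y)|\le p^{1-o(1)}\bar K(x,y),
\end{equation}
where $\gamma_t$ depends only on $X$. We have $\bar K\le\sigma^2$, $\sum_y\bar K(x,y)\le T'$, and
\begin{equation}\label{eq:bubble}
\sum_y\bar K(x,y)^2\le C\sum_{1\le n,n'<T'}(n+n')^{-d/2}\le p^{d_*-4-o(1)} .
\end{equation}
So, given $X$, the difference $\Phi_t(x)-X_t(x)$ is sub-Gaussian with variance parameter $p^{d_*-2-o(1)}$. Together with $\Var X_t(x)\le CL^{-4}$, this shows that Lemma~\ref{le:var} applies. It also shows that
\begin{equation}\label{eq:cut}
|\Phi_t(x)|\le1/(2L)\quad\text{except with probability at most }p^{20}.
\end{equation}

Let $x\ne y$, and let $g$ be a smooth function of $(\eta_x,\eta_y)\in[-1/(1-p),b]^2$. Since these two variables are independent and centered,
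\begin{equation}\label{eq:cancel}
|\bbE[\eta_xg]|\le C\|\partial_1g\|_\infty,\qquad|\bbE[\eta_x\eta_yg]|\le C\|\partial_1\partial_2g\|_\infty .
\end{equation}
We always apply this given $X$ and the remaining disorder.

\begin{lemma}\label{le:one}
We have
\[
\sE\sum_xV_{t_*,x}\big(\vartheta(\Phi(x))\big)-\frac12\,\sE\int_0^{t_*}\langle m_t,K_tm_t\rangle\dd t\ge-p^{d_*-o(1)}N^d-o(N^d).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, inserting or removing $\vartheta$ in the argument of $V$ or $V'$ below costs at most $p^5N^d$ in total. The heat equation for $P_{t,x}$ gives $\partial_tV_{t,x}+\frac12K_t(x,x)\big(V_{t,x}''+(V_{t,x}')^2\big)=0$. Also $\sE[m_t(x)m_t(y)]=0$ for $x\ne y$. By It\^o's formula, the left-hand side of the claim, without $\vartheta$, equals
\begin{multline}\label{eq:ito}
\sum_x\sE V_{0,x}(X_0(x))-\frac12\int_0^{t_*}\sum_xK_t(x,x)\,\sE\big[\big(V'_{t,x}(\Phi_t(x))-m_t(x)\big)^2\big]\dd t\\
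+\int_0^{t_*}\sum_{x\ne y}K_t(x,y)\,\sE\big[V'_{t,x}(\Phi_t(x))\,m_t(y)\big]\dd t .
\end{multline}

\emph{First term.} Averaging over $\eta_x$ gives $\sE V_{0,x}(X_0(x))\ge-C\,\sE[(P_{0,x}(X_0(x))-p)^2]$. The mean of $P_{0,x}(X_0(x))$ is $\bP_N(|u+\phi_x|\le1)$, which tends to $p$ as $x$ moves away from the boundary. By the Gaussian Poincar\'e inequality and \eqref{eq:cut}, its variance is at most $p^{2-o(1)}\Var X_0(x)\le p^{d-o(1)}$.

\emph{Second term.} With $z=\vartheta(\Phi_t(x))$ we have
\[
V'_{t,x}(z)=\frac{\eta_xP'_{t,x}(z)}{1+\eta_x(P_{t,x}(z)-p)},\qquad|V'_{t,x}(z)-m_t(x)|\le p^{1-o(1)}\big(p+|\Phi_t(x)-X_t(x)|\big).
\]
So the mean square is at most $p^{d_*-o(1)}$.

\emph{Third term.} Write $V'_{t,x}(z)m_t(y)=\eta_x\eta_yg$, where
\[
g=\frac{P'_{t,x}(z)\,P'_{t,y}(\vartheta(X_t(y)))}{1+\eta_x(P_{t,x}(z)-p)} .
\]
The numerator is at most $p^{2-o(1)}$. The variable $\eta_y$ enters only through $z$, so by \eqref{eq:Phi} the derivative in $\eta_y$ gains a factor $p^{1-o(1)}\bar K(x,y)$. The derivative in $\eta_x$ gains a further factor $p^{1-o(1)}$, whether it acts through $z$ or on the explicit $\eta_x$. By \eqref{eq:cancel}, $|\sE[\eta_x\eta_yg]|\le p^{4-o(1)}\bar K(x,y)$. We conclude with \eqref{eq:bubble}.
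\end{proof}

\subsection{Step 4: the interaction between contacts}
For $\|a\|_\infty\le1/L$ let $\tilde\eta_x:=\eta_x/(1+\eta_x(p_x-p))$. Then
\[
f(a)=\sum_xV_{t_*,x}(a_x)+\mathcal R(a),\qquad\mathcal R(a):=\log\bE\prod_x\big(1+\tilde\eta_x(\delta_x-p_x)\big),
\]
and all the factors in the product are non negative.

\begin{lemma}\label{le:int}
We have $\sE\mathcal R(\vartheta(\Phi))\ge-(1+o(1))\frac d2b^2q^2N^d-o(N^d)$.
\end{lemma}

\begin{proof}
\emph{Localization.} Fix $\eta$ and $a$ for the moment. By \eqref{eq:multi} there is a constant $n_0$ such that $\bE\delta_A\le p^7$ when $|A|>n_0$. Partition $\gL_N$ by a grid of cubes $\Delta$ of side $T$, and let
\[
w_\Delta:=\ind_{\{\sum_{x\in\Delta}\delta_x\le n_0\}}\prod_{x\in\Delta}\big(1+\tilde\eta_x(\delta_x-p_x)\big).
\]
Then $\mathcal R(a)\ge\log\bE\prod_\Delta w_\Delta$. We always have $|w_\Delta-1|\le C$, and $|w_\Delta-1|\le CpT^d$ if $\Delta$ contains no contact. So $\bE|w_\Delta-1|\le p^{1-o(1)}$.

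Families of cubes that do not touch each other are independent. Any family $\cX$ contains $|\cX|/2^d$ cubes that pairwise do not touch. Hence $\bE\prod_{\Delta\in\cX}|w_\Delta-1|\le p^{c|\cX|}$. By Lemma~\ref{le:KP}, whose notation we use, there is a constant $n_1\ge2$ such that
\begin{equation}\label{eq:trunc}
\mathcal R(a)\ge\sum_{\cX\text{ connected},\ |\cX|\le n_1}\Omega(\cX)-p^5N^d .
\end{equation}

\emph{Expansion on a few cubes.} Let $\cY$ be a family of at most $n_1$ cubes, with union $Y$. Let $\cG$ be the event that each of them contains at most $n_0$ contacts. Then $\bP(\cG^c)\le p^6$, and
\[
W_\cY=\sum_{A\subset Y}\tilde\eta_A\,\bE\Big[\ind_\cG\prod_{x\in A}(\delta_x-p_x)\Big].
\]
On $\cG$ the product is at most $(2p)^{|A|-n_0n_1}$ in absolute value. So the sets with $|A|>n_2:=n_0n_1+6$ contribute $O(p^6)$ in total. Removing $\ind_\cG$ from the other terms costs $O(p^5)$. Thus
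\[
W_\cY=1+S+O(p^5),\qquad S:=\sum_{A\subset Y,\ 2\le|A|\le n_2}c_A\tilde\eta_A,\qquad c_A:=\bE\prod_{x\in A}(\delta_x-p_x).
\]
The sum $S$ has $p^{-o(1)}$ terms. By \eqref{eq:multi} and the remarks that follow it, $c_A$ and its first two derivatives in $a$ are at most $p^{\alpha-o(1)}$ in absolute value. Moreover $|c_A|\le p^{\alpha+c}$ unless $A$ is an edge. Letting $e$ range over edges, we obtain
\begin{equation}\label{eq:logW}
\log W_\cY=S-\frac12\Big(\sum_{e\subset Y}c_e\tilde\eta_e\Big)^2+O(p^{2\alpha+c}).
\end{equation}

\emph{Averaging.} Now take $a=\vartheta(\Phi)$. Pick two sites $x\neq y$ of $A$ and write $c_A\tilde\eta_A=\eta_x\eta_yg$. The function $g$ depends on $(\eta_x,\eta_y)$ through $a$ and through the denominators $1+\eta_z(p_z-p)$. By \eqref{eq:px} and \eqref{eq:Phi}, each derivative gains a factor $p^{1-o(1)}$. So \eqref{eq:cancel} gives
\[
|\sE[c_A\tilde\eta_A]|\le p^{\alpha+2-o(1)} .
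\]
If $e\neq e'$, the first bound in \eqref{eq:cancel}, applied at a site of $e\setminus e'$, gives in the same way $|\sE[c_ec_{e'}\tilde\eta_e\tilde\eta_{e'}]|\le p^{2\alpha+1-o(1)}$. Since $\alpha<2$, \eqref{eq:logW} yields
\[
\sE\log W_\cY=-\frac12\sum_{e\subset Y}\sE[c_e^2\tilde\eta_e^2]+O(p^{2\alpha+c}).
\]
In the alternating sum that defines $\Omega(\cX)$, the term of $e$ survives only when $\cX$ is the family of cubes that meet $e$. So \eqref{eq:trunc} gives
\[
\sE\mathcal R(\vartheta(\Phi))\ge-\frac12\sum_{e\subset\gL_N}\sE[c_e^2\tilde\eta_e^2]-Cp^{2\alpha+c}N^d .
\]
For $e$ in the bulk, \eqref{eq:px} and Lemma~\ref{le:pair} give $c_e=(1+o(1))q$, uniformly in $a$. Finally $\tilde\eta_e^2=(1+o(1))\eta_e^2$ and $\bbE\eta_e^2=(1+o(1))b^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:LB}]
Combine Lemmas~\ref{le:two}--\ref{le:int}. By \eqref{eq:margin}, $p^{d_*-o(1)}=o(q^2)$. Since $b\to(1+\gep/2)v$ and $\gep$ is arbitrary, the proposition follows. With Proposition~\ref{pr:UB}, this proves Theorem~\ref{th:second}.
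\end{proof}

\section{Proof of Theorem \ref{th:first}: disorder without a second moment}\label{sec:first}

We use Lemma~\ref{le:two} with $\gep=1$, so that $bp^2=3\fb$, and Lemma~\ref{le:var} with $m=0$. It is then enough to show that, uniformly over deterministic $a$ with $\|a\|_\infty\le1/L$,
\begin{equation}\label{eq:goal1}
\bbE f(a)\ge-o(bp^2)N^d-o(N^d).
\end{equation}
Now $b$ may be large. Write $b=p^{-s}$. Since $\varrho<0.35$, \eqref{eq:multi} holds with $\alpha(A)$ replaced by $\alpha_{|A|}$, where $\alpha_n:=n/(1+0.35(n-1))$. Thus
\[
\alpha_1=1,\quad\alpha_2>1.48,\quad\alpha_3>1.76,\quad\alpha_4>1.95,\quad\alpha_5>2.08 .
\]
Distances in this section are in the supremum norm.

\subsection{The case $s\le0.9$}
Let $k\in\{1,\dots,4\}$ be the smallest integer with $\alpha_{k+1}\ge2.05-s$. For $2\le n\le k$ we then have $s<2.05-\alpha_n$, and the values above give
\begin{equation}\label{eq:num}
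\alpha_n-1.01\,ns\ge0.05\quad(1\le n\le k),\qquad\alpha_n-\frac{ns}2\ge1.1-\frac s2\quad(2\le n\le k).
\end{equation}
Split a set $A$ into \emph{groups} by joining points at distance less than $T$. Then $\bE\delta_A$ factorizes over the groups. Call $A$ \emph{admissible} if each group has at most $k$ points. For a grid cube $\Delta$ of side $T$, let $\cG_\Delta$ be the event that there are at most $k$ contacts within distance $4T$ of $\Delta$. Let $w_\Delta:=\ind_{\cG_\Delta}F_\Delta$, so that $f(a)\ge\log\bE\prod_\Delta w_\Delta$. The contacts lying in the cubes for which $\cG_\Delta$ holds form an admissible set.

Let $n_\Delta:=\ind_{\cG_\Delta}\sum_{x\in\Delta}\delta_x$, and let $I_\Delta$ indicate a contact within distance $4T$ of $\Delta$. For every $\eta$,
\[
|w_\Delta-1|\le3(1+b)^{n_\Delta}\big(p^{0.09}+I_\Delta\big).
\]
For a family $\cX$ of cubes, the factorization and the first part of \eqref{eq:num} give
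\[
\bE\prod_{\Delta\in\cX}(1+b)^{1.01n_\Delta}\le\sum_{A\subset\bigcup\cX\text{ admissible}}(1+b)^{1.01|A|}\,\bE\delta_A\le2^{|\cX|}.
\]
The variables $I_\Delta$ have mean at most $p^{1-o(1)}$. Like the $w_\Delta$, they have range of dependence at most $10$ on the lattice of cubes. So H\"older's inequality gives $\bE\prod_{\Delta\in\cX}|w_\Delta-1|\le p^{c|\cX|}$. By Lemma~\ref{le:KP}, \eqref{eq:goal1} follows if $|\bbE\log W_\cY|=o(bp^2)T^d$ for each family $\cY$ of boundedly many bulk cubes.

For such a family $W_\cY=1+o(1)$ uniformly in $\eta$, so $|\bbE\log W_\cY|\le|\bbE W_\cY-1|+\bbE(W_\cY-1)^2$. Let $\cG:=\bigcap_{\Delta\in\cY}\cG_\Delta$. By the choice of $k$, we have $1-\bbE W_\cY=\bP(\cG^c)\le bp^{2.04}$. Next,
\[
\Var\,W_\cY=\sum_{\emptyset\ne A\subset\bigcup\cY}\kappa_A^2,\qquad\kappa_A:=(\bbE\eta^2)^{|A|/2}\,\Big|\bE\Big[\ind_\cG\prod_{x\in A}(\delta_x-p)\Big]\Big| .
\]
By \eqref{eq:px}, each singleton has $\kappa_A=o(p\sqrt b)$. For $|A|\ge2$ we use
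\[
\kappa_A\le\sum_{A'\subset A\text{ admissible}}(2b)^{|A|/2}\,p^{|A\setminus A'|}\,\bE\delta_{A'} .
\]
Each summand is a product over the groups of $A'$ and the points of $A\setminus A'$. A one-point factor is at most $Cp\sqrt b\le\sqrt p$. By \eqref{eq:num}, a larger group gives at most $p^{0.09}p\sqrt b$. There are $p^{-o(1)}$ possible factors, and each summand has either two factors or a larger group. Hence $\sum_{|A|\ge2}\kappa_A\le p^{c}\,p\sqrt b$. This proves \eqref{eq:goal1} in this case.

\subsection{The case $s>0.9$}
Now $bp^2\ge p^{1.1}$, and errors of order $p^{1.4}$ are harmless. Call $x$ \emph{attractive} if $\eta_x=b$. This has probability $\tau:=1/(1+b(1-p))\le2p^{0.9}$. Let $I$ be the set of attractive bulk sites with no other attractive site within distance $4T$. With $b':=1/(\tau(1-bp))$,
\begin{equation}\label{eq:sumS}
e^{f(a)}\ge\prod_x(1-p\eta_x)\sum_{S\subset I}(b')^{|S|}\,\bP(\text{the contact set is }S).
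\end{equation}

Fix $S\subset I$ and condition on $\delta_S=1$. The variables $(\varphi_x)_{x\in S}$ remain independent of each other and of the residual field $\varphi-\sum_{x\in S}\varphi_x\Gamma(\cdot,x)/\Gamma(x,x)$. So the conditioned field has range of dependence at most $2T$. Its contact probability $\pi_y$ at $y\notin S$ equals $p_y$ if $y$ is at distance at least $T$ from $S$. Otherwise $\pi_y\le p^{0.47}$, by \eqref{eq:px} and \eqref{eq:multi}.

The Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} states that if $\pi_y\le t_y\prod_{z\sim y}(1-t_z)$ in a dependency graph, then none of the events occurs with probability at least $\prod_y(1-t_y)$. With $\iota:=p^{0.4}$, it applies to $t_y=(1+\iota/2)\pi_y$ and gives
\[
\bP(\text{the contact set is }S)\ge e^{-(1+\iota)\sum_yp_y}\prod_{x\in S}(1-\iota)p_x .
\]
The sum in \eqref{eq:sumS} now factorizes, and
\[
f(a)\ge\sum_x\big(\log(1-p\eta_x)-(1+\iota)p_x\big)+\sum_{x\in I}\log\big(1+(1-\iota)b'p_x\big).
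\]
A bulk site belongs to $I$ with probability $\tau(1-O(T^d\tau))$. Its contribution to the expectation is therefore
\[
p-p_x+\tau\log\Big(1+\frac{p_x-p}\tau\Big)+O(p^{1.4})=O\big(b(p_x-p)^2+p^{1.4}\big)=o(bp^2).
\]
This proves \eqref{eq:goal1} and Theorem~\ref{th:first}.\qed

\section{Proof of Theorem \ref{th:sign}: the sign in a box of finite size}\label{sec:box}

\subsection{The random cluster representation}
On a finite graph, consider a probability measure proportional to $e^{\sum J_{xy}\phi_x\phi_y}\prod_x\rho_x(\mathrm d\phi_x)$, with $J\ge0$ and even $\rho_x$. Our model in $\gL$ has this form, with $J=1$ on the edges of $\gL$ and $\rho_x(\mathrm d\phi_x)=e^{h_x\delta_x-d\phi_x^2}\dd\phi_x$.

Given $\phi$, open the edges independently with probabilities $1-e^{-2J_{xy}(\phi_x\phi_y)_+}$, and call the resulting configuration $\mathsf n$. Given $|\phi|$, this is the Edwards--Sokal coupling for the Ising model with couplings $J_{xy}|\phi_x||\phi_y|$. So, given $\mathsf n$, the clusters carry independent uniform signs. In particular the mean of $\sign(\phi_x\phi_y)$ is the probability that $x\leftrightarrow y$.

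The laws of $|\phi|$ and of $\mathsf n$ increase stochastically with $J$, and in our model they decrease with $h$ (compare \cite{LO,GPPS}). Here is the reason. The density of $|\phi|$ with respect to a product measure is proportional to the Ising partition function. By the Griffiths inequalities, its logarithm has non negative mixed derivatives in the variables $(J,|\phi|)$. The Holley--Preston criterion \cite{Pr} gives the claim for $|\phi|$. The claim for $\mathsf n$ follows because the FK-Ising measure increases with its couplings.

Let $\oP_\gL$ be the joint law of $(\omega,\phi,\mathsf n)$ for our model in $\gL$. We will use two properties.
\begin{itemize}
\item[(M)] If $\gL_1,\dots,\gL_k$ are disjoint subsets of $\gL$, then $\mathsf n$ under $\oP_\gL$ dominates independent samples from the $\oP_{\gL_i}$. To see this, set the other couplings to zero.
\item[(I)] Take an event for $\mathsf n$ of probability at least $\gep$, and open $k$ fixed edges in each of its configurations. The resulting event has probability at least $c(\gep,k,h)>0$, uniformly in $\gL$. Indeed, given $|\phi|$ and the other edges, $\{x,y\}$ is open with probability at least $\tanh|\phi_x\phi_y|$. Moreover $|\phi_x|$ dominates its law at $J=0$, which has no atom at zero.
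\end{itemize}

Let $B_r:=[-r,r]^d\cap\Z^d$. The aim of this section is the following estimate.

\begin{proposition}\label{pr:box}
Let $M$ be the average of $\sign(\phi_x)$ over $B_{R/9}$. Then $\oE_{B_R}[M^2]\to1$ as $R\to\infty$, uniformly in $h\le R^{-d}$.
\end{proposition}

By monotonicity we may take $h=R^{-d}$.

\subsection{Step 1: the cost of a block without a sign}
Fix $\gamma\in(0,1/2)$. Let $\ell:=\lfloor R^\gamma\rfloor$ and $K:=c_0\sqrt{\log\ell}$, where $c_0^2=1/(50d)$. Let $U=B_r$ with $R/5\le r\le R$. The \emph{blocks} are the cubes $\Delta\subset B_{2r/3}$ of a grid of mesh $\ell$. We write $\Delta^+$ and $\Delta^{++}$ for the concentric cubes of sides $3\ell$ and $5\ell$.

A block is \emph{good with sign} $\varsigma\in\{\pm1\}$ if $\varsigma\phi_x>K$ at all but at most $\ell^{d-c_1}$ sites of $\Delta^+$, where $c_1=c_1(d)>0$ is small. It is \emph{bad} if it is good with neither sign. Adjacent good blocks have the same sign. For a law $P$ and an event $A$, let $Z_P(A):=\int_Ae^{\sum_{x\in U}h_x\delta_x}\dd P$.

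\begin{lemma}\label{le:cost}
Let $P$ be a mixture of LFF laws in $U$ with boundary values bounded by $\log R$. Let $A_n$ be the event that at least $n$ blocks are bad. For $R$ large and all $n\ge1$, we have $\bbP(Z_P(A_n)\ge e^{-n})\le e^{-n}$.
\end{lemma}

\begin{proof}
For a block $\Delta$ let $H:=H^{\Delta^{++}}$. Let $g_0(z):=(1-|z|)_+$ and $g_\pm(z):=\min(1,(K+1\mp z)_+)$. We claim that a bad block is of one of three types:
\begin{itemize}
\item[(a)] $\Delta^+$ contains at least $\ell^{d-1/8}$ contacts;
\item[(b)] the gradient of $H$ exceeds $1/(3d\ell)$ in absolute value on some edge of $\Delta^+$;
\item[(c)] one of the three sums $\sum_{x\in\Delta^+}g_\bullet(\phi_x)$ differs by more than $\ell^{d-1/4}$ from its LFF expectation given the field outside $\Delta^{++}$.
\end{itemize}
Suppose that (b) and (c) fail. Then $H$ oscillates by at most $1$ on $\Delta^+$. The conditional variances lie in $[1/(2d),\sigma^2]$. If $|H|\le2K$ somewhere on $\Delta^+$, then each $g_0(\phi_x)$ has conditional mean at least $ce^{-d(2K+2)^2}\ge\ell^{-1/10}$, so (a) holds. Otherwise $\varsigma H>2K$ on $\Delta^+$ for one sign $\varsigma$. Then each $g_\varsigma(\phi_x)$ has conditional mean at most $e^{-(K-1)^2/(2\sigma^2)}\le\ell^{-2c_1}$, so the block is good. This proves the claim.

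On $A_n$ there are thus $k=\lceil n/(3\cdot6^d)\rceil$ blocks of the same type whose cubes $\Delta^{++}$ are pairwise disjoint and non adjacent. Fix the type and the blocks, and let $A$ be the corresponding event. There are at most $3(CR)^{dk}$ choices, and the square root is subadditive. By Markov's inequality it is therefore enough to show that
\begin{equation}\label{eq:frac}
\bbE Z_P(A)^{1/2}\le Ce^{-ck\sqrt\ell}.
\end{equation}

For types (b) and (c) we use $\bbE Z_P(A)\le e^{h|U|}P(A)\le CP(A)$ and treat each LFF in the mixture separately. Its mean is harmonic, with gradient $O(R^{-1}\log R)$ on the cubes $\Delta^+$. So for type (b), Lemma~\ref{le:steep} gives $P(A)\le e^{-ck\ell^{d-2}}$. For type (c) the blocks are conditionally independent. Each sum has Lipschitz constant $O(\ell^{d/2})$, and $G_{\Delta^{++}}$ has operator norm $O(\ell^2)$. Gaussian concentration gives $P(A)\le e^{-ck\ell^{d-5/2}}$.

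For type (a), take a bounded centered function $\bar\zeta$ of $\omega$ with $w:=\bbE[\zeta\bar\zeta]>0$. Let $Y:=\prod_x(1-\ell^{-1/4}\bar\zeta_x)$, where $x$ runs over the $k$ cubes $\Delta^+$. Then
\[
\big(\bbE Z_P(A)^{1/2}\big)^2\le\bbE[Z_P(A)Y]\,\bbE[1/Y]\le C\big(1-w\ell^{-1/4}\big)^{k\ell^{d-1/8}}e^{Ck\ell^{d-1/2}} .
\]
In all three cases \eqref{eq:frac} follows.
\end{proof}

We also need a lower bound on partition functions. Let $P$ be a single LFF in $U$. Let $m$ be a function equal to its boundary values outside $U$, with $m\ge1$ in $U$. Jensen's inequality under the field with mean $m$ and covariance $G_U$ shows that the total mass of $Z_P$ satisfies
\begin{equation}\label{eq:Zlow}
\log Z_P\ge-\frac12\cE_U(m)-\sum_{x\in U}|h_x|\,e^{-(m_x-1)^2/(2\sigma^2)} .
\end{equation}

\subsection{Step 2: a shell on which the field is high}
Take $U=B_R$ with zero boundary values, $\gamma=1/(2d)$, and $m=\log R$ in $U$. By \eqref{eq:Zlow}, $\log Z_P\ge-R^{d-0.9}$ with probability tending to one. By Lemma~\ref{le:cost}, there are at most $R^{d-0.8}$ bad blocks with $\oP_{B_R}$-probability tending to one. These blocks cover at most $R^{d-0.3}$ sites.

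Keep this value of $K$, which is of order $\sqrt{\log R}$, and call $x$ \emph{low} if $|\phi_x|\le K$. On the event above, $B_{R/2}$ contains at most $R^{d-c}$ low sites. We average over the radius and use Markov's inequality. This gives $c_2>0$ and a deterministic $r\in[R/5,R/3]$ such that the set $\cL$ of low sites in the shell $S:=B_{r+1}\setminus B_r$ satisfies
\begin{equation}\label{eq:shell}
|\cL|\le R^{d-1-c_2}
\end{equation}
with $\oP_{B_R}$-probability tending to one.

\subsection{Step 3: no wall inside the shell}
Now let $U=B_r$, and condition on $|\phi|$ on $S$. The measure is still of the ferromagnetic form above. Delete the sites outside $U\cup S$. Replace $|\phi_x|$ by $0$ on $\cL$ and by $K$ on $S\setminus\cL$. These operations only lower the couplings, so they lower the mean of $M^2$. Call the resulting measure $\mu^\cL$. The set $\cL$ is correlated with $\omega$, so we need a bound that is simultaneous over all sets $\cL$ satisfying \eqref{eq:shell}. It suffices to prove that
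\begin{equation}\label{eq:goalL}
\min_\cL\mu^\cL(M^2)\to1\quad\text{in $\bbP$-probability}.
\end{equation}

For $\varsigma\in\{\pm1\}^{S\setminus\cL}$, let $P^{\cL,\varsigma}$ be the LFF in $U$ with boundary values $K\varsigma$ on $S\setminus\cL$ and $0$ on $\cL$. Then $\mu^\cL$ is proportional to $\sum_\varsigma w(\cL,\varsigma)Z_{P^{\cL,\varsigma}}(\cdot)$ for deterministic weights $w$, which we normalize by $w(\cL,+)=1$. The Gaussian integral over $U$ is proportional to the exponential of a quadratic form in $\varsigma$ with non negative coefficients. Hence $w(\cL,\varsigma)\le e^{-2K^2n(\varsigma)}$, where $n(\varsigma)$ counts the edges of $S\setminus\cL$ whose endpoints have opposite signs.

The set $S\setminus\cL$ has at most $1+2d|\cL|$ connected components. Summing along a spanning forest gives, for $c_3>0$ small enough,
\[
\mathcal W:=\sum_\cL\sum_\varsigma w(\cL,\varsigma)\le\sum_\cL2^{1+2d|\cL|}\big(1+e^{-2K^2}\big)^{|S|}\le\exp(R^{d-1-c_3}).
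\]

Next apply \eqref{eq:Zlow} to $P^{\cL,+}$, with $m_x=K+\min(1,R^{-c'}\mathrm{dist}(x,S))\log R$ in $U$. Here $c'>0$ is so small that $e^{-(K-1)^2/(2\sigma^2)}\le R^{-2c'}$. The energy is at most $C(\log R)^2(|\cL|+R^{d-1-c'})$. The sum in \eqref{eq:Zlow} does not depend on $\cL$, and its mean is $O(R^{d-1-c'})$. After decreasing $c_3$, we get $\min_\cL Z_{P^{\cL,+}}\ge\exp(-R^{d-1-c_3})$ with probability tending to one. Let $P$ be the mixture of all the $P^{\cL,\varsigma}$ with weights $w/\mathcal W$. On the last event, for every $A$,
\[
\max_\cL\mu^\cL(A)\le\exp(2R^{d-1-c_3})\,Z_P(A).
\]

We now apply Lemma~\ref{le:cost} to $P$ with smaller blocks, namely $\gamma=c_3/(4d)$, and with $n=R^{d-1-c_3/2}$. It gives $\max_\cL\mu^\cL(A_n)\to0$ in probability. Note that $n=o((R/\ell)^{d-1})$. Good blocks of opposite signs are never adjacent. So outside $A_n$, the isoperimetric inequality in a cube shows that one of the two signs is carried by at most $Cn^{d/(d-1)}=o((R/\ell)^d)$ good blocks. Then $|M|=1-o(1)$. This proves \eqref{eq:goalL} and Proposition~\ref{pr:box}.\qed

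\section{Proof of Theorem \ref{th:sign}: coarse graining}\label{sec:cg}

By (M), the law of $\mathsf n$ under $\oP_\gL$ increases, as $\gL\uparrow\Z^d$, to a translation invariant law $\oP$. We define
\[
\theta=\theta(h):=\oP(0\leftrightarrow\infty),
\]
which is non increasing in $h$. Property (I) passes to $\oP$. An invariant percolation on $\Z^d$ with this property has almost surely at most one infinite cluster \cite{BK,GKN}.

\subsection{Step 1: sound cells}
Let $R$ be large and $h\le R^{-d}$. Tile $\Z^d$ by \emph{cells} of side $\lfloor R/20\rfloor$. A cell with center $z$ is \emph{sound} if some cluster of $\mathsf n$ restricted to $z+B_R$ covers the concentric cube of three times the side, except for less than half the volume of one cell. We call this cluster \emph{dominant}. Soundness is an increasing event. The dominant clusters of adjacent sound cells intersect.

The mean of $M^2$ is at most the mean of the largest fraction of $B_{R/9}$ covered by one cluster. By Proposition~\ref{pr:box}, that fraction tends to one in probability. Any family of cells contains a fixed proportion of cells whose boxes $z+B_R$ are disjoint. So by (M) there is $\gep_R\to0$ such that, for any $n$ cells whose boxes lie in $\gL$,
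\begin{equation}\label{eq:peierls}
\oP_\gL(\text{none of the $n$ cells is sound})\le\gep_R^{\,n}.
\end{equation}

\begin{lemma}\label{le:cells}
Let $\mathbb B$ be a cube of cells whose boxes lie in $\gL$, and fix two cells of $\mathbb B$. The probability that no path of sound cells in $\mathbb B$ joins them tends to $0$ as $R\to\infty$. For $R$ large, the probability that they lie in distinct sound components of $\mathbb B$, each with at least $k$ cells, is at most $Ce^{-c\sqrt k}$. Both bounds are uniform in $\gL$, $\mathbb B$ and the two cells.
\end{lemma}

\begin{proof}
Consider the second event. Remove from $\mathbb B$ the sound component of the first cell, and let $O$ be the connected piece that contains the second cell. Both $O$ and $\mathbb B\setminus O$ are connected. Hence the cells of $O$ adjacent to $\mathbb B\setminus O$ form a $*$-connected set (\cite[Lemma~2.1]{DP}, \cite{Ti}). None of these cells is sound. Let $n$ be their number. By the isoperimetric inequality, the smaller of $O$ and $\mathbb B\setminus O$ has at most $Cn^2$ cells. So $n\ge c\sqrt k$, and the $*$-connected set comes within distance $Cn^2$ of one of the two given cells. There are at most $C^n$ such sets, and \eqref{eq:peierls} bounds the probability by $\sum_{n\ge\max(1,c\sqrt k)}(C\gep_R)^n$. The case $k=1$ gives the first claim.
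\end{proof}

It follows that under $\oP$, with probability tending to one as $R\to\infty$, a given cell lies in an infinite sound component and is almost entirely covered by its dominant cluster. Hence $\theta(R^{-d})\to1$. So $\theta(h)\to1$ as $h\searrow0$, and $\theta(h)=1$ for $h\le0$.

We now fix a large $R$ and set $h_0:=R^{-d}$. By \eqref{eq:peierls} and the usual Peierls argument, an infinite sound component exists $\oP$-almost surely.

\subsection{Step 2: the density of the largest cluster}
Let $E_x$ be the event that $x$ is joined, within distance $k'$ of $x$, to the dominant cluster of a cell whose sound component has at least $k$ cells. This event is local and increasing. Fix $\gep>0$. By uniqueness of the infinite cluster we can choose $k'$ such that $\oP(E_x)\ge\theta-\gep$ for all $x$ and $k$. We then choose $k$ large compared with $k'$.

Let $x$ and $y$ be far from each other and from the boundary of $\gL_N$. By (M), $\oP_{\gL_N}(E_x\cap E_y)\ge(\theta-2\gep)^2$. By Lemma~\ref{le:cells} and a union bound over the cells near $x$ and $y$, we have $\oP_{\gL_N}(E_x\cap E_y\cap\{x\not\leftrightarrow y\})\le\gep$. Let $Y_1\ge Y_2\ge\dots$ be the sizes of the clusters divided by $N^d$. Summing over $x$ and $y$ gives
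\begin{equation}\label{eq:sq}
\liminf_{N\to\infty}\oE_{\gL_N}\sum_iY_i^2\ge\theta^2 .
\end{equation}

Let $S_n$ be the fraction of sites in clusters of size at least $n$. Let $\theta_n$ be the $\oP$-probability that the origin is such a site, so that $\theta_n\downarrow\theta$. By (M), the mean of $S_n$ is at most $\theta_n$. Tile $\gL_N$ by large cubes of fixed size. Then (M) and the law of large numbers give $S_n\ge\theta_n-\gep$ with probability tending to one. Hence $S_n\to\theta_n$ in probability. Now
\[
Y_1+Y_2\le S_n+2nN^{-d},\qquad\sum_iY_i^2\le Y_1S_n+nN^{-d}.
\]
Together with \eqref{eq:sq}, these bounds force $Y_1\to\theta$ and $Y_2\to0$ in probability.

The signs of the clusters are independent and uniform. So the clusters other than the largest contribute to the average sign a centered term of conditional variance at most $Y_2$. Thus $|2m_N^+-1|\to\theta$ in $\oP_{\gL_N}$-probability. For every $\omega$ the law of $2m^+_N-1$ is symmetric. This proves part (1).

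We check that $\theta<1$ when $h>0$. By convexity in $h$, and since $\bbE\log Z_{N,\omega,\beta,0}\le0$, the mean contact fraction has lower limit at least $\tf(\beta,h)/h$. This is positive by Theorem~\ref{th:first}. Arguing as in \eqref{eq:fewsteep},
\[
\tfrac14\,\oE_{\gL_N}\cE(\phi)\le\log\bE_Ne^{\cE(\phi)/4}+hN^d-\bbE\log Z_{N,\omega,\beta,h}\le CN^d .
\]
So, on average, a positive fraction of the sites are contacts whose neighbors have heights bounded by a constant that depends on $h$. Given $\phi$, each such site is isolated in $\mathsf n$ with probability bounded below. Hence $\theta\le\theta_2<1$.

\subsection{Step 3: positive boundary values}
Represent the boundary by one extra vertex $\mathfrak g$, with $|\phi_{\mathfrak g}|$ equal to the boundary value. The model is the symmetric one conditioned on $\phi_{\mathfrak g}>0$. So the mean of $\sign(\phi_x)$ is the probability that $x\leftrightarrow\mathfrak g$. Properties (M) and (I) persist, and in (M) each $\gL_i$ may keep its edges to $\mathfrak g$.

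Let $\mathbb B$ be a largest cube of cells whose boxes lie in $\gL_N$, and consider a cell on one of its faces. We ask that its sound component in $\mathbb B$ have at least $k$ cells, and that its dominant cluster be joined to $\mathfrak g$ within distance $3R$. This event is local and increasing. By the first claim of Lemma~\ref{le:cells} and (I), its probability in the model restricted to a large neighborhood of the cell is bounded below, independently of $k$.

By (M), we can fix a number of distant face cells, depending on $\gep$ but not on $k$, such that this event holds for one of them with probability at least $1-\gep$. For $k$ large and $x$ far from the boundary, Lemma~\ref{le:cells} then bounds the probability of $E_x\cap\{x\not\leftrightarrow\mathfrak g\}$ by $2\gep$. So $x\leftrightarrow\mathfrak g$ with probability at least $\theta-4\gep$. This proves part (2).\qed

\appendix
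\section{Technical estimates}

\begin{lemma}\label{le:pair}
Let $(X,Y)$ be a Gaussian vector whose means differ by at most $2/L$. Suppose that its variances are within $L^{-2}$ of $\sigma^2$ and that its covariance is within $L^{-2}$ of $\varrho\sigma^2$. Write $P(|X|\le1)=tp$ and $Q:=P(|X|\le1,|Y|\le1)$. As $p\to0$, we have $Q\sim t^\alpha q$ uniformly for $t$ in compact subsets of $(0,\infty)$. Moreover, uniformly in $t>0$,
\[
Q\ge(1-o(1))(\alpha t-\alpha+1)\,q .
\]
\end{lemma}

\begin{proof}
The second bound is trivial for $t\le1-1/\alpha$, so we may assume that $t$ is bounded below. The means are then $O(\sqrt L)$. Making them equal, and making the covariances exact, changes the densities on $[-1,1]$ and $[-1,1]^2$ by a factor $1+o(1)$. If the common mean is $\pm(1+\sigma s)$, Laplace's method gives, as $s\to\infty$,
\[
tp\sim\frac{e^{-s^2/2}}{s\sqrt{2\pi}},\qquad Q\sim\frac{(1+\varrho)^2}{2\pi s^2\sqrt{1-\varrho^2}}\,e^{-s^2/(1+\varrho)} .
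\]
So $Q$ is equivalent to the expression for $q$ in \eqref{eq:q} with $p$ replaced by $tp$. This gives the first claim. By continuity in the mean, $Q$ is at least a constant times that expression for every value of the mean. Hence $Q\ge ct^\alpha q$ for $t\ge1$, which gives the second claim for large $t$. For bounded $t$ use the first claim and $t^\alpha\ge\alpha t-\alpha+1$.
\end{proof}

\begin{lemma}\label{le:steep}
Let $\Delta_1,\dots,\Delta_k\subset\gL$ be disjoint cubes. Let $Y_i$ be the gradient of $H^{\Delta_i}$ on an edge at distance at least $\ell$ from $\Delta_i^c$. Then for $s>0$,
\[
\bP_\gL(|Y_i|>s\text{ for all }i)\le\big(2e^{-cs^2\ell^d}\big)^k .
\]
\end{lemma}

\begin{proof}
Each $Y_i$ is linear in $\phi$. Gradients of harmonic functions are harmonic. So the mean value inequality \cite[Chapter~6]{LL} and the Dirichlet principle give $Y_i^2\le C\ell^{-d}\cE_{\Delta_i}(H^{\Delta_i})\le C\ell^{-d}\cE_{\Delta_i}(\phi)$. For any choice of signs, $Y:=\sum_i\pm Y_i$ therefore satisfies $Y^2\le Ck\ell^{-d}\cE(\phi)$. Hence $\Var Y=\sup_\phi Y(\phi)^2/\cE(\phi)\le Ck\ell^{-d}$. Bound $\bP_\gL(Y>ks)$ by the Gaussian tail estimate and sum over the signs.
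\end{proof}

\begin{lemma}\label{le:shift}
Let $\phi$ be a Gaussian vector with invertible covariance $\Sigma$, and let $0\le F\le e^A$. For any vector $r$ and any $s\in(0,1)$,
\[
\log EF(\phi)\le(1-s)\log EF(\phi+r)+sA+\frac{\langle r,\Sigma^{-1}r\rangle}{2s}.
\]
\end{lemma}

\begin{proof}
We may take $\phi$ centered. Then $EF(\phi)=E\big[F(\phi+r)e^{-\langle r,\Sigma^{-1}\phi\rangle-\langle r,\Sigma^{-1}r\rangle/2}\big]$. Apply H\"older's inequality with exponents $1/(1-s)$ and $1/s$, and use $F^{1/(1-s)}\le Fe^{As/(1-s)}$.
\end{proof}

The last lemma is the cluster expansion of Koteck\'y and Preiss \cite{KP}. It is obtained by taking as polymers the $R_0$-connected sets $\cX$, with weights $E\prod_{i\in\cX}(w_i-1)$, and by grouping the clusters according to their union.

\begin{lemma}\label{le:KP}
Let $(w_i)_{i\in I}$ be non negative random variables indexed by a finite set $I\subset\Z^d$. Suppose that subfamilies at supremum distance more than $R_0$ are independent. Suppose also that $E\prod_{i\in\cX}|w_i-1|\le\gep^{|\cX|}$ for all $\cX\subset I$, where $\gep\le\gep_0(d,R_0)$. Let
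\[
W_\cY:=E\prod_{i\in\cY}w_i,\qquad\Omega(\cX):=\sum_{\cY\subset\cX}(-1)^{|\cX\setminus\cY|}\log W_\cY .
\]
Then every $W_\cY$ is positive and $\log W_I=\sum_{\cX\subset I}\Omega(\cX)$. Moreover $\Omega(\cX)=0$ unless $\cX$ is $R_0$-connected, and $\sum_{\cX\ni i}|\Omega(\cX)|\,\gep^{-|\cX|/2}\le1$ for every $i$.
\end{lemma}

\end{document}
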